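\documentclass[aps, prd, reprint, nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Di}{\mathrm{D}}
\newcommand{\Ne}{\mathrm{N}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Gluon and ghost propagators in a hot rotating cylinder: General gauge, general wall, and one-loop self-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the thermal gluon and Faddeev--Popov ghost propagators in a rigidly rotating cylinder, in every covariant gauge and for every gauge-invariant wall action that shares the symmetries of the cylinder. The radial modes are summed in closed form, and the wall enters through a $2\times2$ matrix. We show that the propagators exist for all passive walls, including corotating ones, up to the light cylinder $|\Omega|R=1$. For the MIT bag wall we then calculate the one-loop self-energy of the massless gluon mode, with its exact dependence on momentum, temperature, angular velocity, and radius. The vacuum part identifies the coupling of this mode with the $\overline{\mathrm{MS}}$ coupling at the scale $2e^{-\gamma_E-7/8}/R$. The thermal part gives a Debye mass that increases with $|\Omega|$ and remains finite at the light cylinder. At leading order in the coupling, these results and the known solution of the large-$N_c$ Coulomb gas imply that real rotation lowers the deconfinement temperature of a thin cylinder. The ratio $T_c(\Omega)/T_c(0)$ tends to $1-0.543\,|\Omega|R$ as the coupling goes to zero.
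\end{abstract}

\maketitle

\section{Introduction \label{sec1}}

The polarization of hyperons shows that heavy-ion collisions produce matter with a large vorticity~\cite{STAR,Becattini}. How gluons respond to such a rotation is still debated. Lattice simulations at imaginary angular velocity, continued to real values, indicate that the deconfinement temperature rises~\cite{Braguta}. Most models predict that it falls, and the outcome can depend on the assumed gluon mass~\cite{Du}. Imaginary rotation can even induce confinement in perturbation theory~\cite{Chen}, although this mechanism is strongly constrained in a finite cylinder~\cite{ZhangHuang}. Controlled calculations at real angular velocity $\Omega$ are therefore valuable. They require a wall inside the light cylinder and propagators that respect gauge invariance at that wall.

For scalar fields, rotating thermal propagators have a long history~\cite{Vilenkin,Duffy,HZ}. For gauge fields, the thermal photon gas in a conducting cylinder was studied through its physical modes~\cite{Zilch}, and the gauge-fixed vacuum photon propagator was written in rotating coordinates~\cite{Ayala}. Salvio formulated the thermal path integral with angular momentum and gave explicit propagators in a rotating Feynman gauge~\cite{Salvio1,Salvio2}. The work closest to ours is that of Garc\'ia-Contreras, Hern\'andez, and Zamora~\cite{GHZ}. They constructed the free gluon and ghost propagators in a rotating cylinder of radius $R$ as sums over Bessel zeros, at zero temperature, in the Feynman gauge, and with relative boundary conditions. Radiative corrections were left open. As we will see, in that setting $\Omega$ can be removed by a change of coordinates even at finite $R$. A physical effect of rotation needs a thermal state or a wall that responds to its own motion.

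Several of our tools come from nonrotating cavities. Perturbative QCD has been developed in the spherical MIT bag~\cite{MIT,HJ,Zimak}, including the gluon self-energy~\cite{Schreiber}. The Green dyadic of a conducting cylinder is known~\cite{DeRaad}. Solving for a covariant photon propagator through an equation on the boundary goes back to Ref.~\cite{BRW}, and a Chern--Simons cylindrical shell in QED was treated in Ref.~\cite{FMP}. The use of a small volume to bring large-$N_c$ deconfinement to weak coupling is taken from Refs.~\cite{Sundborg,Aharony}.

In this work, we first construct the propagators at arbitrary temperature $T$, for arbitrary gauge parameter $\xi$, and for a general gauge-invariant wall. The result is the closed expression in Eq.~(\ref{eq:main}). We prove that it is well defined for every passive wall when $|\Omega|R\le1$. The propagators of Ref.~\cite{GHZ} are the case $T=0$, $\xi=1$ of our formulas for the relative wall.

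We then go beyond the free theory. The bag wall supports a massless gluon mode, and its one-loop self-energy is given by Eqs.~(\ref{eq:Pivac}) and~(\ref{eq:PiT}) with no expansion in $\Omega$, $T$, or $1/R$. To our knowledge, no gluon self-energy in a rotating cavity has been obtained before. It determines the flux-tube tension and the Debye mass. The same determinant gives the weak-coupling deconfinement temperature, Eq.~(\ref{eq:Tc}), with no model parameter.

Section~\ref{sec2} contains the action, the boundary conditions, and the transverse spectrum. The propagators are derived in Sec.~\ref{sec3} and the one-loop results in Sec.~\ref{sec4}. We conclude in Sec.~\ref{sec5}. Two spectral sums of the disk are evaluated in the Appendix.

\section{Gluon and ghost fields in a rotating cylinder \label{sec2}}

We begin with the imaginary-time action in corotating coordinates and the boundary conditions that follow from it. We then collect the properties of the transverse spectrum needed later.

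\subsection{Gauge-fixed action \label{subsec2.1}}

Consider $SU(N_c)$ Yang--Mills theory in the region $\rho\le R$, with density operator proportional to $e^{-\beta(H-\Omega J_z)}$ and $\beta=1/T$. In corotating coordinates $(\tau,z,\rho,\varphi)$ all fields, including the ghosts, have period $\beta$ in $\tau$. The inertial angle is $\varphi-i\Omega\tau$, so an orthonormal coframe is
\begin{equation}
e^0=d\tau,\quad e^z=dz,\quad e^\rho=d\rho,\quad e^\varphi=\rho\,(d\varphi-i\Omega\,d\tau).
\end{equation}
Components refer to this frame unless they carry the index $\tau$. The indices $a,b$ run over $(0,z)$, the indices $i,j$ over $(\rho,\varphi)$, and the tangential index $\alpha$ over $(0,z,\varphi)$. Color indices are suppressed. The bulk equations are those of the inertial frame with
\begin{equation}
\partial_0=\partial_\tau+i\Omega\,\partial_\varphi .
\label{eq:d0}
\end{equation}

The action is
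\begin{equation}
S=\int d^4x\,\rho\left[\frac14F_{\mu\nu}^2+\frac{(\nabla\!\cdot\! A)^2}{2\xi}+\nabla_\mu\bar c\,\mathcal D_\mu c\right]+S_W,
\label{eq:action}
\end{equation}
where $\mathcal D_\mu$ is the adjoint covariant derivative. The wall action $S_W$ is a gauge-invariant functional of $A_\alpha|_{R}$, which need not be local. We assume that it starts at quadratic order and is invariant under shifts of $\tau$, $z$, and $\varphi$.

The real integration variables are $A_\tau=A_0-i\Omega\rho A_\varphi$ and the three spatial components. Using $F_{0\mu}=F_{\tau\mu}+i\Omega\rho F_{\varphi\mu}$ for spatial $\mu$, we find for real fields
\begin{align}
\operatorname{Re}\tfrac12F_{\mu\nu}^2={}&F_{\tau z}^2+F_{\tau\rho}^2+F_{\tau\varphi}^2+F_{z\rho}^2\nonumber\\
&+(1-\Omega^2\rho^2)\left(F_{\varphi z}^2+F_{\varphi\rho}^2\right).
\label{eq:positivity}
\end{align}
This form is positive definite in the field strength for $\rho<R$ whenever $|\Omega|R\le1$. We call a wall \emph{passive} if the quadratic part of $S_W$ also has a nonnegative real part on real fields.

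\subsection{Boundary conditions \label{subsec2.2}}

At quadratic order, the variation of Eq.~(\ref{eq:action}) gives the kinetic operator
\begin{equation}
H_\xi A=-\nabla^2A+(1-\xi^{-1})\,\nabla(\nabla\!\cdot\!A)
\label{eq:H}
\end{equation}
and the surface term
\begin{equation}
\oint\left(\delta A_\alpha F_{\rho\alpha}+\xi^{-1}\delta A_\rho\,\nabla\!\cdot\!A\right)+\delta S_W .
\end{equation}
The surface term vanishes under the relative conditions of Ref.~\cite{GHZ},
\begin{equation}
A_\alpha=0,\qquad \nabla\!\cdot\!A=0,\qquad c=\bar c=0 .
\label{eq:relative}
\end{equation}
It also vanishes if the tangential potential is left free and
\begin{equation}
A_\rho=0,\quad F_{\rho\alpha}=-\frac{\delta S_W}{\delta A_\alpha},\quad \partial_\rho c=\partial_\rho\bar c=0 .
\label{eq:wall}
\end{equation}
For $S_W=0$ these are the absolute conditions~\cite{Vassilevich}, which describe the MIT bag.

Both sets are compatible with the BRST variations $\delta_BA_\mu=\mathcal D_\mu c$ and $\delta_B\bar c\propto\nabla\!\cdot\!A$. In Eq.~(\ref{eq:relative}) the ghost condition is the variation of the first condition, and the second is the variation of $\bar c=0$. In Eq.~(\ref{eq:wall}) the variation of $A_\rho=0$ is $\partial_\rho c=0$, and the middle condition is gauge covariant. The remaining partner, $\partial_\rho\nabla\!\cdot\!A=0$, follows from the radial field equation, because the wall current $\delta S_W/\delta A_\alpha$ is conserved.

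\subsection{Transverse eigenfunctions and energy gap \label{subsec2.3}}

On a mode $e^{i\omega_n\tau+ikz+il\varphi}$, with $\omega_n=2\pi nT$, Eq.~(\ref{eq:d0}) gives the longitudinal momentum
\begin{equation}
p_a=(\omega_n+i\Omega l,\;k),\qquad q^2=p_ap_a .
\end{equation}
The gradient and the rotated transverse gradient act on radial functions as
\begin{equation}
\sd_\mu=\Big(ip_0,\,ik,\,\partial_\rho,\,\frac{il}{\rho}\Big),\qquad
\sr_\mu=\Big(0,\,0,\,-\frac{il}{\rho},\,\partial_\rho\Big).
\end{equation}
Except on the antighost, a bar denotes the reversal of $(\omega_n,k,l)$ at fixed $q$. In a two-point function, barred operators act on the second radial argument.

Let $u(\rho)\propto J_l(m\rho)$ be real and normalized with the measure $\rho\,d\rho$. In the Dirichlet family $\Di$, $mR$ is a positive zero $j_{|l|,\nu}$ of $J_l$. In the Neumann family $\Ne$, it is a positive zero $j'_{|l|,\nu}$ of $J_l'$. For $l=0$ the Neumann family also contains the constant function, with $m=0$. A primed sum omits this function.

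We set $(X,Y)=(\Di,\Ne)$ for the relative wall and $(X,Y)=(\Ne,\Di)$ for the absolute wall. In both cases the vector fields
\begin{equation}
\delta_{\mu0}\,u^X,\qquad \delta_{\mu z}\,u^X,\qquad \frac{\delta_{\mu i}\,\sd_iu^X}{m},\qquad \frac{\sr_\mu u^Y}{m}
\label{eq:basis}
\end{equation}
satisfy the boundary conditions, with $m>0$ in the last two. They form an orthonormal basis by the Helmholtz decomposition on the disk. This is the basis of Ref.~\cite{GHZ} in the relative case. Rotating the transverse vectors by $90^\circ$ exchanges the two cases. The eigenvalue of $-\nabla^2$ is
\begin{equation}
\lambda=q^2+m^2,\qquad \operatorname{Re}\lambda=\omega_n^2+k^2+m^2-\Omega^2l^2 .
\label{eq:lambda}
\end{equation}

We use three standard facts about the zeros for $l\ge1$~\cite{Watson,DLMF}. First, $j_{l,1}>j'_{l,1}>\sqrt{l(l+2)}$. Second, both $j_{l,1}-l$ and $j'_{l,1}-l$ grow as positive multiples of $l^{1/3}$. Third, the two sets of zeros interlace, and consecutive zeros of $J_l$ are more than $\pi$ apart.

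The first fact gives $j'_{l,1}-l>0.87$ for $l\ge3$. The tabulated values are $j'_{1,1}=1.8412$, $j'_{2,1}=3.054$, and $j_{0,1}=2.405$. Writing $mR-|\Omega l|R=(mR-|l|)+|l|(1-|\Omega|R)$, we obtain the corotating gap
\begin{equation}
\Delta(\Omega)=\min_{m>0}\,(m-\Omega l)=\frac{j'_{1,1}}{R}-|\Omega|,\qquad |\Omega|R\le1 .
\label{eq:gap}
\end{equation}
In particular, $\operatorname{Re}\lambda>0$ for every massive mode. The other two facts show that $\sum' m^{\delta}e^{-\beta(m-\Omega l)}$ converges for every power $\delta$, even at $|\Omega|R=1$. This controls the mode sums over Bose factors below.

For $|\Omega|R>1$, infinitely many modes of each family have $m<|\Omega l|$. Then $\lambda$ vanishes at $\omega_n=0$ and real $k$, and the thermal state ceases to exist, as for a scalar field~\cite{Duffy}. From now on we assume $|\Omega|R\le1$.

\section{Thermal gluon and ghost propagators \label{sec3}}

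We first invert $H_\xi$ for the relative and absolute walls and sum over the radial modes. The absolute propagator is then the starting point for a general wall. The radial kernel is defined by
\begin{align}
\langle A_\mu(x)A_\nu(x')\rangle={}&T\sum_{n,l}\int\frac{dk}{(2\pi)^2}\,D_{\mu\nu}(\rho,\rho')\nonumber\\
&\times e^{i\omega_n\Delta\tau+ik\Delta z+il\Delta\varphi},
\end{align}
times the unit matrix in color. It obeys $H_\xi D=\delta(\rho-\rho')/\rho$. The ghost kernel is defined in the same way.

\subsection{Spectral representation in a general covariant gauge \label{subsec3.1}}

The ghost operator is $-\nabla^2$, so its inverse is
\begin{equation}
G^X(\rho,\rho')=\sum_X\frac{u(\rho)u(\rho')}{\lambda}.
\label{eq:ghost}
\end{equation}
It does not depend on $\xi$, and $G^{\Ne}$ is the ghost propagator for every wall in Eq.~(\ref{eq:wall}).

The last field in Eq.~(\ref{eq:basis}) has no divergence, so $H_\xi=\lambda$ on it. For a fixed $u^X$, the first three fields span an invariant subspace. In this subspace the gradient of $u^X$ has components $w=(ip_0,ik,m)^T$, and the divergence acts as $-\bar w^T$. Since $\bar w^Tw=\lambda$,
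\begin{equation}
H_\xi=\lambda-(1-\xi^{-1})\,w\bar w^T,\quad
H_\xi^{-1}=\frac1\lambda-(1-\xi)\frac{w\bar w^T}{\lambda^2}.
\label{eq:block}
\end{equation}
For the constant mode the third component is absent and the same formula holds. Summing over the basis gives
\begin{equation}
D_{\mu\nu}=D^F_{\mu\nu}+(1-\xi)\,\sd_\mu\bar\sd_\nu\frac{\partial G^X}{\partial q^2},
\label{eq:xi}
\end{equation}
where $D^F_{ab}=\delta_{ab}G^X$, $D^F_{ai}=D^F_{ia}=0$, and
\begin{equation}
D^F_{ij}=\sideset{}{'}\sum_X\frac{\sd_iu(\rho)\,\bar\sd_ju(\rho')}{m^2\lambda}+\sideset{}{'}\sum_Y\frac{\sr_iu(\rho)\,\bar\sr_ju(\rho')}{m^2\lambda}.
\label{eq:spectral}
\end{equation}
The Landau gauge is the limit $\xi\to0$. The dependence on $\xi$ is a pure gradient and drops out of field-strength correlators. Equation~(\ref{eq:block}) also gives $\bar w^TH_\xi^{-1}=\xi\bar w^T/\lambda$, which is the Slavnov--Taylor identity
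\begin{equation}
\nabla_\mu D_{\mu\nu}=-\xi\,\bar\sd_\nu G^X .
\label{eq:ST}
\end{equation}

With $\varepsilon=\sqrt{k^2+m^2}$ and $n_B(E)=1/(e^{\beta E}-1)$, the frequency sum for $0\le\tau\le\beta$ is
\begin{align}
T\sum_n\frac{e^{i\omega_n\tau}}{\lambda}=\frac{e^{\Omega l\tau}}{2\varepsilon}\Big\{&[1+n_B(\varepsilon-\Omega l)]\,e^{-\varepsilon\tau}\nonumber\\
&+n_B(\varepsilon+\Omega l)\,e^{\varepsilon\tau}\Big\}.
\label{eq:matsubara}
\end{align}
Indeed, the right side solves $[\varepsilon^2-(\partial_\tau-\Omega l)^2]f=0$, is periodic, and has the required unit jump in its derivative.

At $T=0$ the Bose factors of all massive modes vanish by Eq.~(\ref{eq:gap}). The remaining factor $e^{\Omega l\tau}$ only replaces $\varphi$ by the inertial angle. Vacuum diagrams with a relative or absolute wall thus contain no physical dependence on $\Omega$. For $T=0$, $\xi=1$, and $X=\Di$, the continuation $\omega_n\to iE$ turns Eqs.~(\ref{eq:ghost}) and~(\ref{eq:xi}) into the finite-cylinder propagators of Ref.~\cite{GHZ}.

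\subsection{Summation of the radial modes \label{subsec3.2}}

From here on we take $q\neq0$, which excludes only isolated values of $k$. The function $G^X$ is the Green function of the modified Bessel equation. Regularity on the axis, the Wronskian of $I_l$ and $K_l$, and the condition at the wall fix it to be
\begin{equation}
G^X=I_l(q\rho_<)K_l(q\rho_>)-\mathcal R_X\,I_l(q\rho)I_l(q\rho'),
\label{eq:Gclosed}
\end{equation}
with
\begin{equation}
\mathcal R_{\Di}=\frac{K_l(qR)}{I_l(qR)},\qquad \mathcal R_{\Ne}=\frac{K_l'(qR)}{I_l'(qR)} .
\end{equation}
The denominators vanish only where $\lambda=0$, which Eq.~(\ref{eq:gap}) excludes. The result is even in $q$.

In Eq.~(\ref{eq:spectral}) we use $1/(m^2\lambda)=(m^{-2}-\lambda^{-1})/q^2$. By completeness, the terms with $m^{-2}$ add up to a delta function. Hence, for $\rho\ne\rho'$,
\begin{equation}
D^F_{ij}=-\frac1{q^2}\left(\sd_i\bar\sd_jG^X+\sr_i\bar\sr_jG^Y\right).
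\label{eq:Dij}
\end{equation}
The kernel $D^F_{ij}$ inverts a second-order radial operator and is continuous, so this determines it at $\rho=\rho'$ as well.

With $e^\pm=(1,\mp i)/\sqrt2$, the recurrence relations read
\begin{align}
\sd_iI_l&=\frac{q}{\sqrt2}\left(I_{l+1}e_i^++I_{l-1}e_i^-\right),\nonumber\\
\sr_iI_l&=\frac{iq}{\sqrt2}\left(I_{l+1}e_i^+-I_{l-1}e_i^-\right).
\end{align}
The same relations hold for $K_l$ with an overall minus sign. Inserting Eq.~(\ref{eq:Gclosed}) into Eq.~(\ref{eq:Dij}), we find
\begin{align}
D^F_{ij}={}&\sum_\pm e_i^\pm e_j^\mp\,I_{l\pm1}(q\rho_<)K_{l\pm1}(q\rho_>)\nonumber\\
&+\frac{\mathcal R_X\,\sd_i\bar\sd_j+\mathcal R_Y\,\sr_i\bar\sr_j}{q^2}\,I_l(q\rho)I_l(q\rho').
\label{eq:Dclosed}
\end{align}
Equations~(\ref{eq:xi}), (\ref{eq:Gclosed}), and~(\ref{eq:Dclosed}) give the propagator without reference to Bessel zeros. The first term has the form of the unbounded kernel, and the second describes reflection from the wall.

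\subsection{Propagator for a general wall \label{subsec3.3}}

The three tangential components at $\rho=R$ contain two gauge-invariant combinations. With the unit vector $t_a=(-k,p_0)/q$, we choose
\begin{equation}
y_1=i\,t_aA_a,\qquad y_2=qA_\varphi-\frac{l}{qR}\,p_aA_a .
\end{equation}
They vanish together only when $A_\alpha$ is proportional to $(p_a,l/R)$, that is, for a pure gauge. The tangential field strengths are
\begin{equation}
F_{0z}=q\,y_1,\qquad F_{a\varphi}=\frac{ip_a}{q}\,y_2-\frac{l\,t_a}{R}\,y_1 .
\label{eq:Fwall}
\end{equation}
The quadratic part of any admissible wall action is therefore
\begin{equation}
S_W^{(2)}=\frac R2\,T\sum_{n,l}\int\frac{dk}{(2\pi)^2}\;\bar y^TW y,
\end{equation}
where $y=(y_1,y_2)^T$ and $W(\omega_n,k,l)=\bar W^T$ is a $2\times2$ matrix. We write $\bar y^T=\bar A_\alpha\mathsf E_\alpha$, with the row vectors
\begin{equation}
\mathsf E_a=\Big(-it_a,\;-\frac{l\,p_a}{qR}\Big),\qquad \mathsf E_\varphi=(0,\;q).
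\end{equation}
The middle condition in Eq.~(\ref{eq:wall}) then becomes
\begin{equation}
F_{\rho\alpha}\big|_R=-\mathsf E_\alpha W y .
\label{eq:bcW}
\end{equation}

Let $D^{\rm abs}$ be the absolute propagator, and define $\mathsf V_\mu(\rho)=D^{\rm abs}_{\mu\alpha}(\rho,R)\,\mathsf E_\alpha$. The $\xi$ term of Eq.~(\ref{eq:xi}) does not contribute, since $\bar y$ is gauge invariant. The Wronskian gives $G^{\Ne}(\rho,R)=h_{\Ne}$ and $\partial_{\rho'}G^{\Di}(\rho,\rho')|_{R}=-h_{\Di}$, where
\begin{equation}
h_{\Ne}=\frac{I_l(q\rho)}{qR\,I_l'(qR)},\qquad h_{\Di}=\frac{I_l(q\rho)}{R\,I_l(qR)} .
\end{equation}
From Eq.~(\ref{eq:Dij}) we obtain
\begin{equation}
\mathsf V_\mu=\left(-it_\mu h_{\Ne},\;\;\frac1q\,\sr_\mu h_{\Di}+\frac{il}{qR}\,\sd_\mu h_{\Ne}\right),
\label{eq:V}
\end{equation}
with $t_i=0$.

Both entries are regular, have no divergence, and are annihilated by $\nabla^2$. They are therefore annihilated by $H_\xi$ for every $\xi$. Using $h_{\Di}(R)=h_{\Ne}'(R)=1/R$, their values at the wall are
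\begin{equation}
\mathsf V_\rho=0,\qquad F_{\rho\alpha}[\mathsf V]=\frac{\mathsf E_\alpha}{R},\qquad y[\mathsf V]=\frac{\mathsf S}{R},
\label{eq:Vwall}
\end{equation}
where
\begin{equation}
\mathsf S=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad s=\frac{I_l(qR)}{q\,I_l'(qR)} .
\end{equation}

We now seek the propagator in the form $D^{\rm abs}_{\mu\nu}+\mathsf V_\mu C_\nu$, with a column vector $C_\nu(\rho')$. This has the correct source and satisfies $A_\rho|_R=0$. The symmetry $D^{\rm abs}_{\mu\nu}(\rho,\rho')=\bar D^{\rm abs}_{\nu\mu}(\rho',\rho)$ shows that the first term has $y=\bar{\mathsf V}_\nu^T(\rho')$. Equation~(\ref{eq:bcW}) thus reduces to $(1+W\mathsf S)\,C_\nu=-RW\bar{\mathsf V}_\nu^T$. The result is
\begin{align}
D^W_{\mu\nu}(\rho,\rho')&=D^{\rm abs}_{\mu\nu}(\rho,\rho')-R\,\mathsf V_\mu(\rho)\,\mathsf M\,\bar{\mathsf V}^T_\nu(\rho'),\nonumber\\
\mathsf M&=(1+W\mathsf S)^{-1}W .
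\label{eq:main}
\end{align}
The added term is independent of $\xi$ and has no divergence. The Slavnov--Taylor identity~(\ref{eq:ST}) therefore holds for every wall.

It remains to show that $1+W\mathsf S$ is invertible for a passive wall. Suppose that $(1+W\mathsf S)C=0$. By Eq.~(\ref{eq:Vwall}), $A=\mathsf VC$ is a source-free solution that obeys Eq.~(\ref{eq:bcW}) and $\nabla\!\cdot\!A=0$. Let $A^*$ be the field whose components $A_\tau,A_z,A_\rho,A_\varphi$ are the complex conjugates of those of $A$. Stationarity of the action at $A$ along the variation $A^*$ says that the term bilinear in $A$ and $A^*$ vanishes. The gauge-fixing term does not contribute to it.

By translation invariance, this bilinear term is the whole quadratic action per unit length of the real field $A+A^*$. Its real part is the sum of the bulk integral of Eq.~(\ref{eq:positivity}), up to a positive factor, and a nonnegative wall term. The field strength must then vanish for $\rho<R$, and by continuity at $\rho=R$. Equation~(\ref{eq:Vwall}) gives $\mathsf E_\alpha C=0$ for all $\alpha$, and hence $C=0$. This proves that Eq.~(\ref{eq:main}) is well defined for all passive walls and all $|\Omega|R\le1$.

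\subsection{Chern--Simons and corotating walls \label{subsec3.4}}

A topological term inside the cylinder is equivalent to a Chern--Simons action on the wall. Its quadratic part is $S_W^{(2)}=(i\kappa/2)\oint A\cdot(\nabla\times A)$, with real $\kappa$ and orientation $(0,z,\varphi)$. It is purely imaginary on real fields, so the wall is passive. In electrodynamics it describes a perfect electromagnetic conductor~\cite{Lindell}.

In the basis $(p/q,\,t,\,e_\varphi)$ one finds $\bar A\cdot(\nabla\times A)=\bar y_1y_2+\bar y_2y_1$. Thus $W=i\kappa\sigma_1$, where $\sigma_1$ is the Pauli matrix, and $(W\mathsf S)^2=-\kappa^2$. It follows that
\begin{equation}
\det(1+W\mathsf S)=1+\kappa^2,\qquad
\mathsf M=\frac{i\kappa\sigma_1+\kappa^2\,\mathsf S^{-1}}{1+\kappa^2}.
\end{equation}
The determinant is constant, so no new poles appear for any $\kappa$. As $\kappa\to\infty$ we have $\mathsf M\to\mathsf S^{-1}$ and $y\to0$. All tangential field strengths then vanish, which is the gauge-invariant content of the relative conditions. This family interpolates between the absolute and relative walls.

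An example that responds to its own motion is a thin corotating layer with polarizability $\chi\ge0$,
\begin{equation}
S_W=\frac\chi2\oint\left(F_{\tau\varphi}^2+\frac{F_{\tau z}^2}{1-\Omega^2R^2}\right),\qquad |\Omega|R<1 .
\end{equation}
The integrand is the square of the comoving tangential electric field, and the wall is passive. Its matrix $W$ follows from Eq.~(\ref{eq:Fwall}), with $F_{\tau\varphi}=F_{0\varphi}$ and $F_{\tau z}=F_{0z}+i\Omega RF_{z\varphi}$. It depends on $\Omega$ separately from $p_0$, so this wall makes rotation visible even at $T=0$.

\section{One-loop self-energy of the massless gluon mode \label{sec4}}

We now specialize to the bag wall, $S_W=0$. Its propagator has a pole at $q^2=0$ from the constant Neumann function. We calculate the one-loop correction to this mode and examine its consequences for screening and confinement.

\subsection{Reduction to two dimensions \label{subsec4.1}}

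The constant mode is a two-dimensional gauge field, $A_a=\mathcal A_a(\tau,z)/g$. With $\mathcal F=\mathcal F_{0z}$, its classical action is
\begin{equation}
S_0=\frac1{2g_2^2}\int d\tau\,dz\,\mathcal F^2,\qquad g_2^2=\frac{g^2}{\pi R^2}.
\end{equation}
We keep $\mathcal A$ as a dynamical field and integrate out all other modes. Orthogonality to the constant function excludes terms linear in these modes, so the leading correction is their determinant.

We fix the nonconstant gauge transformations in the background Feynman gauge~\cite{Abbott}. Because $\mathcal A$ is constant across the disk, the fluctuation operators do not mix the functions in Eq.~(\ref{eq:basis}). Each level is governed by
\begin{equation}
L=-\mathcal D_a\mathcal D_a+m^2,\qquad \mathcal D_0=\partial_\tau-\Omega l+\operatorname{ad}\mathcal A_0 .
\end{equation}
A massive Neumann level contains the two components $A_a$, one gradient mode, and a ghost pair. A Dirichlet level contains one curl mode. Only the components $A_a$ feel the spin coupling, and therefore
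\begin{align}
\Gamma_1={}&\frac12\sideset{}{'}\sum_{l,\Ne}\Big[\Tr\ln\left(L\,\delta_{ab}-2\operatorname{ad}\mathcal F_{ab}\right)-\Tr\ln L\Big]\nonumber\\
&+\frac12\sum_{l,\Di}\Tr\ln L .
\label{eq:Gamma}
\end{align}

When $\mathcal D_a\mathcal F=0$, the background solves the field equations. Gauge directions are then null vectors of the Hessian of the Yang--Mills action. Changing $\xi$ only rescales the operator on those directions and changes $\Gamma_1$ by a field-independent constant. The potential for constant $\mathcal A_0$ and the vacuum coefficient of $\mathcal F^2$ at zero momentum are thus gauge independent.

We regulate the longitudinal directions by $d=2-2\epsilon$. Let $P$ be the external momentum, with $P_0\in2\pi T\mathbb Z$. The loop momentum is $Q=(\omega_n+i\Omega l,k)$, and $\int_Q$ denotes its sum-integral. With $\lambda_1=Q^2+m^2$ and $\lambda_2=(Q+P)^2+m^2$, define
\begin{align}
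B&=\int_Q\frac1{\lambda_1\lambda_2},\nonumber\\
\Sigma_{ab}&=\int_Q\left[\frac{2\delta_{ab}}{\lambda_1}-\frac{(2Q+P)_a(2Q+P)_b}{\lambda_1\lambda_2}\right].
\end{align}
The identity $P\cdot(2Q+P)=\lambda_2-\lambda_1$ and a shift of $Q$ show that $P_a\Sigma_{ab}=0$. In two dimensions this implies $\Sigma_{ab}=(P^2\delta_{ab}-P_aP_b)\,\Sigma$, even at finite temperature.

At second order in $\mathcal A$, each $\frac12\Tr\ln L$ gives $\frac14N_c\,\Sigma\,\mathcal F^2$. The spin coupling gives $-2N_cB\,\mathcal F^2$, and its cross term vanishes because $\mathcal F_{aa}=0$. A Neumann level counts as $d-1$ scalars. The classical action is thus multiplied by $1+\Pi(P)$, where
\begin{equation}
\Pi=g_2^2N_c\sideset{}{'}\sum\left[\frac{1-2\epsilon\eta}{2}\,\Sigma-4\eta B\right].
\label{eq:Pi}
\end{equation}
Here and below, $\sum'$ runs over all $l$ and both families, with $\eta=1$ for $\Ne$ and $\eta=0$ for $\Di$. The transverse part of the propagator of this mode is divided by $1+\Pi(P)$. We split $\Pi=\Pi_{\rm vac}+\Pi_T$.

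\subsection{Vacuum part \label{subsec4.2}}

By Eq.~(\ref{eq:matsubara}), the vacuum part is independent of $\Omega$. With $M^2=x(1-x)P^2$ and the $\overline{\mathrm{MS}}$ scale $\mu$, the loop integrals are
\begin{equation}
\begin{Bmatrix}B\\ \Sigma\end{Bmatrix}_{\!\rm vac}
=\frac{\Gamma(1+\epsilon)}{4\pi}\int_0^1\!dx\,\frac{(e^{\gamma_E}\mu^2)^\epsilon}{(m^2+M^2)^{1+\epsilon}}
\begin{Bmatrix}1\\ (1-2x)^2\end{Bmatrix}.
\label{eq:vacint}
\end{equation}
At $P=0$ we need the two spectral sums derived in the Appendix,
\begin{equation}
\sideset{}{'}\sum_{l,X}\frac1{m^{2+2\epsilon}}=\frac{R^2}{4}\left[\frac1\epsilon+\ln\frac{e^{2\gamma_E}R^2}{4}+c_X\right]+O(\epsilon),
\label{eq:zeta}
\end{equation}
with $c_{\Di}=-2$ and $c_{\Ne}=3/2$. In Eq.~(\ref{eq:Pi}) their weights are $1/6$ and $-23/6-\epsilon/3$, respectively. This gives
\begin{align}
\Pi_{\rm vac}(0)=\frac{g^2N_c}{16\pi^2}\bigg[&-\frac{11}{3}\left(\frac1\epsilon+\ln\frac{e^{2\gamma_E}\mu^2R^2}{4}\right)\nonumber\\
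&-\frac13-\frac{23}{6}c_{\Ne}+\frac16c_{\Di}\bigg].
\end{align}
The pole is the usual coupling counterterm, and no wall counterterm is needed. The second line equals $-77/12=-\frac{11}{3}\cdot\frac74$.

The difference $\Pi_{\rm vac}(P)-\Pi_{\rm vac}(0)$ converges at $\epsilon=0$. The renormalized result is therefore
\begin{align}
\Pi_{\rm vac}(P)={}&-\frac{11g^2N_c}{48\pi^2}\ln\frac{\mu^2}{\mu_*^2}\nonumber\\
&+\frac{g_2^2N_c}{8\pi}\int_0^1\!dx\sideset{}{'}\sum\frac{[8\eta-(1-2x)^2]\,M^2}{m^2(m^2+M^2)},
\label{eq:Pivac}
\end{align}
where
\begin{equation}
\mu_*=\frac{2\,e^{-\gamma_E-7/8}}{R}\simeq\frac{0.468}{R}.
\label{eq:mustar}
\end{equation}

As a check, consider $PR\gg1$, where each family can be replaced by its leading density $(R^2/4)\,dm^2$. Equations~(\ref{eq:Pi}) and~(\ref{eq:vacint}) then give
\begin{equation}
\Pi_{\rm vac}\to-\frac{g^2N_c}{16\pi^2}\left(\frac{11}{3}\ln\frac{\mu^2}{P^2}+\frac{67}{9}\right),
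\end{equation}
which is the known infinite-volume result in this gauge~\cite{Binosi}.

At long distances the coupling is $g_2^2=g^2(\mu_*)/(\pi R^2)$. A static color source with quadratic Casimir $C$ therefore produces a flux tube of tension
\begin{equation}
\sigma=\frac{C\,g^2_{\overline{\mathrm{MS}}}(\mu_*)}{2\pi R^2}
\end{equation}
to one-loop accuracy, at fixed $R$ and relative to the empty cylinder. This has the form of the classical bag result~\cite{JohnsonThorn}, with the scale of the coupling now determined.

\subsection{Thermal part and Debye mass \label{subsec4.3}}

The thermal part converges, so we set $d=2$. Using $(2Q+P)^2=2\lambda_1+2\lambda_2-4m^2-P^2$ in the trace of $\Sigma_{ab}$, the tadpoles cancel and
\begin{equation}
P^2\,\Sigma_T=(4m^2+P^2)\,B_T .
\end{equation}
In the frequency sum for $B$, the poles at $Q_0=\pm i\varepsilon$ carry the weights $n_B(\varepsilon\mp\Omega l)/2\varepsilon$. The poles of $1/\lambda_2$ carry the same weights, because $P_0$ is a Matsubara frequency. Their sum is
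\begin{equation}
B_T=\int\frac{dk}{2\pi\varepsilon}\,\frac{[n_B(\varepsilon-\Omega l)+n_B(\varepsilon+\Omega l)]\,P^2}{P^4-4(i\varepsilon P_0+kP_z)^2}.
\end{equation}
The spectrum is symmetric under $l\to-l$, so Eq.~(\ref{eq:Pi}) gives
\begin{align}
\Pi_T(P)={}&g_2^2N_c\sideset{}{'}\sum\int\frac{dk}{2\pi}\,\frac{n_B(\varepsilon-\Omega l)}{\varepsilon}\nonumber\\
&\times\frac{4m^2+(1-8\eta)P^2}{P^4-4(i\varepsilon P_0+kP_z)^2}.
\label{eq:PiT}
\end{align}
A principal value is understood when $P_0=0$. Equations~(\ref{eq:Pivac}) and~(\ref{eq:PiT}) are the complete one-loop contribution of the massive modes.

The static limit is most easily read from Eq.~(\ref{eq:Gamma}) at constant $\mathcal A_0$. Each level then counts as one adjoint boson. In terms of the thermal Wilson line $U$, the potential per unit length is the cylindrical analog of that in Refs.~\cite{GPY,Weiss},
\begin{equation}
\beta V(U)=-\sum_{r=1}^\infty\frac{\zeta_r}{r}\left(|\tr U^r|^2-1\right),
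\label{eq:potential}
\end{equation}
where
\begin{align}
\zeta_r&=\sideset{}{'}\sum\int\frac{dk}{2\pi}\,e^{-r\beta(\varepsilon-\Omega l)}\nonumber\\
&=\sideset{}{'}\sum\frac m\pi\,K_1(r\beta m)\cosh(r\beta\Omega l).
\label{eq:zetar}
\end{align}
The curvature of $V$ at $U=1$ gives the Debye mass,
\begin{equation}
m_D^2=\lim_{P_z\to0}P_z^2\,\Pi(0,P_z)=\frac{g^2N_c}{\pi R^2T}\sum_{r=1}^\infty r\,\zeta_r .
\label{eq:mD}
\end{equation}
By Eq.~(\ref{eq:zetar}), every Taylor coefficient of $m_D^2$ in $\Omega^2$ is positive. Real rotation therefore strengthens the screening at every temperature. By the estimates of Sec.~\ref{subsec2.3}, $m_D$ is finite at $|\Omega|R=1$.

For $TR\gg1$ at fixed $|\Omega|R<1$, we can check Eq.~(\ref{eq:mD}) by replacing the modes with two polarizations in phase space, with $l=\rho k_\varphi$. Then $\zeta_r\to2T^3R^2/[\pi r^3(1-\Omega^2R^2)]$ and
\begin{equation}
m_D^2\to\frac{g^2N_cT^2}{3(1-\Omega^2R^2)} .
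\end{equation}
At $\Omega=0$ this is the standard value. The divergence at the light cylinder belongs to the phase-space approximation only. With the same replacement at $\Omega=0$, the opposite limit $P_z=0$, $P_0\to0$ of the continued Eq.~(\ref{eq:PiT}) gives $P^2\Pi_T\to g^2N_cT^2/9$, the standard squared plasma frequency.

\subsection{Deconfinement temperature at weak coupling \label{subsec4.4}}

In a thin cylinder the coupling $g^2N_c$ at the scale $\mu_*$ is small. The bag wall preserves the center symmetry, and the constant mode confines at low temperature. The results of this subsection hold at leading order in $g^2N_c$. The neglected terms are estimated by power counting and are not rigorously bounded.

In the gauge $\mathcal A_z=0$, the two-dimensional Yang--Mills field reduces to the Wilson line $U(z)$ with a sigma-model action~\cite{STZ}. Equation~(\ref{eq:zetar}) implies $\zeta_r\le e^{-(r-1)\beta\Delta}\zeta_1$. For $T\ll\Delta(\Omega)$ we can thus keep only $r=1$ in Eq.~(\ref{eq:potential}), and
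\begin{equation}
S_{\rm eff}=\int dz\left[\frac{T}{g_2^2}\tr|\partial_zU|^2-\zeta_1|\tr U|^2\right].
\label{eq:Seff}
\end{equation}
This is the one-dimensional non-Abelian Coulomb gas solved at large $N_c$ by Semenoff, Tirkkonen, and Zarembo~\cite{STZ}. They found a first-order transition at $g_2^2N_c/(2T\zeta_1)=4.219$, with confinement at larger values. The constant is their numerical solution of the coexistence condition.

Inserting Eqs.~(\ref{eq:mustar}) and~(\ref{eq:zetar}), we obtain
\begin{equation}
T_cR^2\sideset{}{'}\sum m\,K_1\!\Big(\frac m{T_c}\Big)\cosh\frac{\Omega l}{T_c}=\frac{g^2(\mu_*)N_c}{8.438}.
\label{eq:Tc}
\end{equation}
The left side equals $\pi R^2T\zeta_1$ at $T=T_c$. The first line of Eq.~(\ref{eq:zetar}) shows that it increases strictly with $T$, from zero to infinity. The second line shows that it increases strictly with $|\Omega|$. Equation~(\ref{eq:Tc}) therefore has a unique solution, which decreases strictly with $|\Omega|$ throughout $|\Omega|R\le1$.

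At low temperature the sum is dominated by the lowest Neumann level with $l=\pm1$. With $m_1=j'_{1,1}/R$,
\begin{equation}
\zeta_1\simeq\sqrt{\frac{2m_1T}{\pi}}\;e^{-m_1/T}\cosh\frac\Omega T .
\end{equation}
Taking the logarithm of Eq.~(\ref{eq:Tc}) gives $\Delta(\Omega)/T_c=\ell+O(\ln\ell)$, where $\ell=-\ln(g^2N_c)$. By Eq.~(\ref{eq:gap}),
\begin{equation}
\lim_{g^2N_c\to0}\frac{T_c(\Omega)}{T_c(0)}=1-\frac{|\Omega|R}{j'_{1,1}}\simeq1-0.543\,|\Omega|R .
\label{eq:ratio}
\end{equation}
The limit is taken at fixed $\Omega R$ and is approached logarithmically. At the light cylinder the ratio is $0.457$, so the confined phase survives there.

We can now check the approximations at $T=T_c$. The terms with $r\ge2$ are suppressed by $e^{-\Delta/T_c}$, which is of order $g^2N_c$ up to powers of $\ell$. The Wilson line varies over a length $T_c/(g_2^2N_c)\sim R/(g^2N_c\,\ell)$. This is much longer than the thermal wavelength $(m_1T_c)^{-1/2}\sim R\sqrt\ell$ of the massive gluons, so derivative corrections are small. Radiative shifts of the masses are of order $g^2N_c/R$ and change $\zeta_1$ by a relative amount $g^2N_c\,\ell$. All of these vanish at weak coupling, uniformly for $|\Omega|R\le1$, because $\Delta\ge0.84/R$.

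At finite $N_c$ the one-dimensional model has a crossover instead of a transition. After rescaling $z$, Eq.~(\ref{eq:Seff}) depends on $T$ and $\Omega$ only through $T\zeta_1/g_2^2$. Any fixed value of this combination used to locate the crossover leads again to Eq.~(\ref{eq:ratio}).

\section{Conclusions \label{sec5}}

We have obtained the thermal gluon and ghost propagators in a rotating cylinder in all covariant gauges, with the radial modes summed in closed form. Any gauge-invariant wall action with the symmetries of the cylinder is included by inverting a $2\times2$ matrix. For passive walls this inverse exists when $|\Omega|R\le1$, and the Slavnov--Taylor identity holds for every wall. A Chern--Simons term gives an explicit family that connects the bag and conductor conditions.

For the bag wall we calculated the one-loop self-energy of the massless mode with its full dependence on $P$, $T$, $\Omega$, and $R$. It reproduces the beta function, the constant $67/9$, and the standard thermal masses in the appropriate limits. At finite radius it fixes the scale of the flux-tube coupling and shows that the Debye mass grows with rotation. In a thin cylinder the same determinant implies that real rotation lowers the deconfinement temperature.

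The loop calculation covers the massless mode of the bag wall, without quarks. The self-energies of the massive modes involve overlaps of three Bessel functions and remain to be calculated. Our result for $T_c$ concerns a weakly coupled cylinder, so it does not settle the disagreement between lattice and model results in large volumes. It does provide a parameter-free prediction against which the continuation from imaginary rotation can be tested.

\appendix

\section{Spectral sums of the disk \label{app:sums}}

Here we derive Eq.~(\ref{eq:zeta}). We set $R=1$ and restore it at the end through the factor $R^{2+2\epsilon}$.

\subsection{Reduction to the static Green function}

Let $\mathcal K_t(x,x')$ be the heat kernel of the disk, with the constant mode removed in the Neumann case. Its diagonal decays exponentially at large $t$. At small $t$ it differs from $1/(4\pi t)$ by a function whose absolute value has an integral of order $t^{-1/2}$ over the disk~\cite{Vassilevich}. The Mellin representation of the sum then gives
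\begin{align}
&\Gamma(1+\epsilon)\sideset{}{'}\sum_{l,X}m^{-2-2\epsilon}=\frac1{4\epsilon}\nonumber\\
&\quad+\int d^2x\int_0^\infty\! dt\left[\mathcal K_t(x,x)-\frac{\theta(1-t)}{4\pi t}\right]+O(\epsilon).
\label{eq:mellin}
\end{align}
We define the regular part $\phi_X$ of the static Green function by
\begin{equation}
\int_0^\infty dt\,\mathcal K_t(x,x')=-\frac{\ln|x-x'|}{2\pi}+\phi_X(x)+o(1)
\end{equation}
as $x'\to x$. In the same limit,
\begin{equation}
\int_0^1\frac{dt}{4\pi t}\,e^{-|x-x'|^2/4t}=-\frac{\ln|x-x'|}{2\pi}+\frac{\ln4-\gamma_E}{4\pi}+o(1).
\end{equation}
The inner integral in Eq.~(\ref{eq:mellin}) is the difference of these expressions. Using $1/\Gamma(1+\epsilon)=1+\gamma_E\epsilon+O(\epsilon^2)$, we obtain Eq.~(\ref{eq:zeta}) with
\begin{equation}
c_X=4\int d^2x\,\phi_X(x).
\end{equation}

\subsection{Dirichlet and Neumann constants}

In complex coordinates, the two static Green functions are
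\begin{align}
g_{\Di}&=-\frac1{2\pi}\ln\frac{|x-x'|}{|1-x^*x'|},\nonumber\\
g_{\Ne}&=-\frac{\ln\left(|x-x'|\,|1-x^*x'|\right)}{2\pi}+\frac{|x|^2+|x'|^2}{4\pi}-\frac3{8\pi}.
\end{align}
The second satisfies $-\nabla^2g_{\Ne}=\delta-1/\pi$, has vanishing normal derivative, and has zero mean. The regular parts are
\begin{align}
\phi_{\Di}&=\frac{\ln(1-\rho^2)}{2\pi},\nonumber\\
\phi_{\Ne}&=-\frac{\ln(1-\rho^2)}{2\pi}+\frac{\rho^2}{2\pi}-\frac3{8\pi}.
\end{align}
Their integrals over the disk are $-1/2$ and $3/8$. Hence $c_{\Di}=-2$ and $c_{\Ne}=3/2$.

The difference can be checked with the Rayleigh sums, which follow from the power series of $J_l$ and $J_l'$. One has $\sum_\nu j_{l,\nu}^{-2}=1/[4(l+1)]$. The corresponding sum over the positive zeros of $J_l'$ is $(l+2)/[4l(l+1)]$ for $l\ge1$ and $1/8$ for $l=0$. Subtracting at fixed $l$ and summing over all integers gives
\begin{equation}
-\frac18+\sum_{l=1}^\infty\frac1{l(l+1)}=\frac78=\frac{c_{\Ne}-c_{\Di}}{4}.
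\end{equation}

\end{document}
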